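# A short proof of the enriched structure–semantics and monad–theory theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucyshyn-Wright and Parker proved that an amenable subcategory of arities in an enriched category admits an idempotent structure–semantics adjunction and an equivalence between theories and nervous monads. We give a short proof of all parts of their main theorem. The central observation is that monadicity follows from the structure–semantics adjunction itself, because the structure functor inverts Eilenberg–Moore comparison functors. No monadicity theorem or creation of colimits is needed. The proof also removes a completeness hypothesis from the statement on algebraic colimits.

## 1. Introduction

### Previous results

Structure–semantics adjunctions are due to Lawvere [La]. Linton [Li] and Diers [Di] extended them to general arities, and Dubuc [D2] to enriched categories. Enriched monad–theory equivalences were proved by Lucyshyn-Wright [L] for eleutheric systems of arities, and by Bourke and Garner [BG] for small dense subcategories of locally presentable enriched categories. Henry and Meadows [HM] gave an ∞-categorical analogue of the latter.

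Lucyshyn-Wright and Parker [LP, Theorem 2.1] unified the enriched results. Their proof, in §§4–5 of [LP], is the only one I know of the full statement. Arkor and McDermott [AM1, AM2] recover its monadicity and nerve aspects through relative monads, using a relative monadicity theorem and a nerve theorem in virtual equipments. They also give conditions for the existence of algebraic colimits of relative monads.

In [BG], [LP] and [AM1], monadicity of the algebras of a theory is proved by showing that the forgetful functor creates suitable colimits and then applying a theorem of Beck type.

### What is new

We prove [LP, Theorem 2.1] in full, with three simplifications.

1. **Monadicity comes from the adjunction.** By the Yoneda lemma, the structure functor inverts the comparison functor $K$ of any right adjoint. When the domain of $K$ is the category of algebras of a pretheory, adjointness then gives $K$ a left inverse. That left inverse is an inverse, because an endofunctor of an Eilenberg–Moore category over its base is determined by its values on free algebras. This argument (Proposition 4) replaces the stable colimits, the creation theorem and the enriched Beck theorem used in [LP, 5.2–5.5].

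2. **Nervousness is read off from the unit.** The two conditions defining a nervous monad say that the unit of the adjunction is fully faithful and essentially surjective (Proposition 5). This shortens the argument of [BG] and [LP]. It bypasses the characterization of algebraic functors in [LP, 4.35] and the pullback criterion [BG, Lemma 14].

3. **The two assertions involving colimits have one proof.** Both follow by applying the adjunction to categories with finitely many objects (§5). We never compute limits among tractable categories, as [LP, 4.19–4.20] does. As a result, the base category $\mathcal C$ need not be complete.

The remaining ingredients are classical, and we prove them too. The adjunction by transposition and the Yoneda argument for its counit go back to Lawvere and Linton, and are also used in [LP]. Constructing the adjunction without size restrictions follows Avery [Av] and Fujii [F]. Lemma 3 is standard [D1, S].

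Apart from basic enriched category theory [K] and the elementary facts on adjunctions recalled below, we quote one theorem: Wolff's theorem that small enriched categories have colimits. It is used only in §5, for the same purpose as in [LP]. The separate list of examples of amenable subcategories in [LP, Theorem 2.2] is not our subject.

## 2. Definitions and statement

Let $\mathcal V$ be a locally small symmetric monoidal closed category with equalizers. As in [LP, §3], choose a universe in which $\mathcal V$ and all given $\mathcal V$-categories are small. Embed $\mathcal V$ as a full replete subcategory of a symmetric monoidal closed category $\mathcal V'$ that is complete for this universe, preserving limits and the closed monoidal structure [K, §§3.11–3.12].

Calligraphic letters denote $\mathcal V'$-categories whose sets of objects lie in this universe. Functors, natural transformations and adjunctions between them are enriched. All functor categories between them exist, and the $\mathcal V$-categories are those whose homs lie in $\mathcal V$. Sans-serif names denote ordinary categories.

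Fix a $\mathcal V$-category $\mathcal C$ and a **subcategory of arities** $\mathcal J\subseteq\mathcal C$. This is a full subcategory, possibly large, such that
$$N:\mathcal C\to[\mathcal J^{\rm op},\mathcal V],\qquad NC=\mathcal C(-,C)|_{\mathcal J}$$
is fully faithful. A **nerve** is a functor isomorphic to some $NC$.

Write $\mathsf{CAT}/\mathcal C$ for the strict slice category of $\mathcal V'$-categories over $\mathcal C$, and $\operatorname{Hom}_{\mathcal C}$ for its hom-sets. It contains $\mathcal V\text{-}\mathsf{CAT}/\mathcal C$ as a full subcategory. We name its objects either by the functor or by its domain.

**Theories.** Let $\mathsf P$ be the category of identity-on-objects functors $\tau:\mathcal J^{\rm op}\to\mathcal T$, with commuting triangles as morphisms. Such a $\mathcal T$ is a **pretheory** if it is a $\mathcal V$-category. It is a **theory** if, in addition, each $\mathcal T(J,\tau-)$ is a nerve. These form full subcategories $\mathsf{Th}\subseteq\mathsf{Preth}\subseteq\mathsf P$.

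**Semantics.** The functor $\operatorname{Sem}:\mathsf P^{\rm op}\to\mathsf{CAT}/\mathcal C$ is defined by the strict pullback
$$
\begin{array}{ccc}
\operatorname{Sem}\mathcal T&\xrightarrow{\ \pi\ }&[\mathcal T,\mathcal V]\\
{\scriptstyle U}\downarrow&&\downarrow{\scriptstyle[\tau,1]}\\
\mathcal C&\xrightarrow{\ N\ }&[\mathcal J^{\rm op},\mathcal V].
\end{array}
$$
A pretheory is **admissible** if $\operatorname{Sem}\mathcal T$ is a $\mathcal V$-category and $U$ has a left adjoint. The admissible pretheories form a full subcategory $\mathsf{Preth}^a$. We call $\mathcal J$ **amenable** if every theory is admissible, and **strongly amenable** if every pretheory is admissible.

**Structure.** For $G:\mathcal A\to\mathcal C$, put $G^J=\mathcal C(J,G-)$. These functors assemble into $G^\bullet:\mathcal J^{\rm op}\to[\mathcal A,\mathcal V]$. Define $\operatorname{Str}G\in\mathsf P$ by
$$(\operatorname{Str}G)(J,J')=[\mathcal A,\mathcal V](G^J,G^{J'}),$$
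with $\tau$ acting on homs as $G^\bullet$ does. Restriction of natural transformations along functors over $\mathcal C$ makes this a functor $\operatorname{Str}:\mathsf{CAT}/\mathcal C\to\mathsf P^{\rm op}$.

A $\mathcal V$-functor $G$ is **tractable** if each weighted limit $\{G^J,G\}$ exists in $\mathcal C$. By definition, this limit is an object with isomorphisms
$$\mathcal C(C,\{G^J,G\})\cong[\mathcal A,\mathcal V](G^J,\mathcal C(C,G-))$$
natural in $C$. Taking $C\in\mathcal J$ shows that *the structure of a tractable functor is a theory*. The tractable functors form a full subcategory $\mathsf{Tract}$ of $\mathcal V\text{-}\mathsf{CAT}/\mathcal C$.

**Monads.** Let $\mathsf{Mnd}$ be the category of $\mathcal V$-monads $M=(M,\eta,\mu)$ on $\mathcal C$. Each has an Eilenberg–Moore $\mathcal V$-category $\mathcal C^M$, with adjunction $F^M\dashv U^M$. The homs of $\mathcal C^M$ are equalizers, so $U^M$ is monic on homs. A monad morphism $\theta:S\to M$ induces $\theta^*:\mathcal C^M\to\mathcal C^S$, sending $(C,a)$ to $(C,a\circ\theta_C)$. This defines
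$$\operatorname{Alg}:\mathsf{Mnd}^{\rm op}\to\mathcal V\text{-}\mathsf{CAT}/\mathcal C.$$
Its essential image is the category $\mathsf{Monadic}$ of **strictly monadic** functors.

Factor $F^M|_{\mathcal J}$ as an identity-on-objects functor $i:\mathcal J\to\mathcal J_M$ followed by a fully faithful functor $k:\mathcal J_M\to\mathcal C^M$. The monad $M$ is **nervous** if
$$N_k:\mathcal C^M\to[\mathcal J_M^{\rm op},\mathcal V],\qquad A\mapsto\mathcal C^M(k-,A)$$
is fully faithful and its essential image consists of those $X$ for which $Xi^{\rm op}$ is a nerve. The nervous monads form a full subcategory $\mathsf{Mnd}_{\mathcal J}$.

**Idempotent adjunctions.** For an ordinary adjunction $L\dashv R$ with unit $u$ and counit $c$, if one of $cL$, $Lu$, $uR$, $Rc$ is invertible, then all are. The adjunction is then called **idempotent**. An object is **fixed** if the unit or counit at it is invertible. Every adjunction restricts to an equivalence between its fixed objects. For an idempotent adjunction, these form a reflective subcategory of the domain of $L$ and a coreflective subcategory of the domain of $R$.

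**Theorem.**

**(1)** *Suppose that $\mathcal J$ is amenable.*

- **(i)** *There is an idempotent adjunction $\operatorname{Str}\dashv\operatorname{Sem}$ between $\mathsf{Tract}$ and $(\mathsf{Preth}^a)^{\rm op}$. It restricts to an idempotent adjunction between $\mathsf{Tract}$ and $\mathsf{Th}^{\rm op}$, in which $\operatorname{Sem}$ is fully faithful.*
- **(ii)** *It induces an idempotent adjunction $m\dashv t$, where $m:\mathsf{Preth}^a\to\mathsf{Mnd}$ gives the free-algebra monad and $tM=\operatorname{Str}U^M$. This restricts to an equivalence $\mathsf{Th}\simeq\mathsf{Mnd}_{\mathcal J}$. Moreover, $\mathsf{Th}$ is reflective in $\mathsf{Preth}^a$, and $\mathsf{Mnd}_{\mathcal J}$ is coreflective in $\mathsf{Mnd}$.*
- **(iii)** *There are isomorphisms over $\mathcal C$,*
$$\operatorname{Alg}m\mathcal T\cong\operatorname{Sem}\mathcal T\cong\operatorname{Sem}tm\mathcal T,\qquad \operatorname{Alg}M\cong\operatorname{Sem}tM,$$
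*natural in admissible $\mathcal T$ and nervous $M$.*

**(2)** *Suppose that $\mathcal V$ is complete and cocomplete, and that $\mathcal J$ is small and strongly amenable.*

- **(a)** *$\operatorname{Str}\dashv\operatorname{Sem}$ is an idempotent adjunction between $\mathsf{Tract}$ and $\mathsf{Preth}^{\rm op}$.*
- **(b)** *$m\dashv t$ is an idempotent adjunction between $\mathsf{Preth}$ and $\mathsf{Mnd}$.*
- **(c)** *$\mathsf{Preth}$, $\mathsf{Th}$ and $\mathsf{Mnd}_{\mathcal J}$ have small colimits. These are algebraic: $\operatorname{Sem}$, respectively $\operatorname{Alg}$, sends them to limits in $\mathcal V\text{-}\mathsf{CAT}/\mathcal C$.*
- **(d)** *Every subcategory of arities contained in $\mathcal J$ is strongly amenable.*

This is [LP, Theorem 2.1], with its compatibility with semantics spelled out as in [LP, 5.13]. In [LP], part (2)(c) also assumes that $\mathcal C$ is complete.

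## 3. One adjunction and its fixed objects

Nothing in this section assumes amenability.

### The adjunction

By the pullback property, a morphism $G\to\operatorname{Sem}\mathcal T$ over $\mathcal C$ is a functor $\Phi:\mathcal A\to[\mathcal T,\mathcal V]$ with $[\tau,1]\Phi=NG$. By transposition, this is a functor $\mathcal T\to[\mathcal A,\mathcal V]$ extending $G^\bullet$. Such a functor must send $J$ to $G^J$, so it is exactly a morphism $\mathcal T\to\operatorname{Str}G$ in $\mathsf P$. Thus
$$\operatorname{Hom}_{\mathcal C}(G,\operatorname{Sem}\mathcal T)\cong\mathsf P(\mathcal T,\operatorname{Str}G).\tag{A}$$
This is natural in $G$ and $\mathcal T$, since all the functorial actions are given by restriction. Write
$$E_G:G\to\operatorname{Sem}\operatorname{Str}G,\qquad e_{\mathcal T}:\mathcal T\to\operatorname{Str}\operatorname{Sem}\mathcal T$$
for the unit and counit, the latter written as a morphism of $\mathsf P$. By construction, $\pi E_G$ is the transpose of the fully faithful functor $\operatorname{Str}G\to[\mathcal A,\mathcal V]$, and $e_{\mathcal T}$ acts on homs as the transpose of $\pi$.

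### The Yoneda formula

Suppose that $G^J$ is represented by an object $FJ$, with universal element $\eta_J:J\to GFJ$. The enriched Yoneda lemma [K, §2.4] gives isomorphisms, natural in $C$,
$$\operatorname{ev}:[\mathcal A,\mathcal V](G^J,\mathcal C(C,G-))\xrightarrow{\ \cong\ }\mathcal C(C,GFJ).\tag{Y}$$
Here $\operatorname{ev}$ takes the component at $FJ$ and evaluates it at $\eta_J$.

Thus $\{G^J,G\}=GFJ$, and *every $\mathcal V$-functor into $\mathcal C$ with a left adjoint is tractable*. For $C=J'\in\mathcal J$, the domain of (Y) is $(\operatorname{Str}G)(J,J')$.

### Transport of structure

Let $\mathcal T\in\mathsf P$, let $X:\mathcal T\to\mathcal B$ be a functor, and let $\varphi:Y\cong X\tau$ be a natural isomorphism. Since $\tau$ is the identity on objects, we can conjugate the action of $X$ on homs by the components of $\varphi$. This gives the unique extension $X'$ of $Y$ along $\tau$ for which those components form a natural isomorphism $X'\cong X$.

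Say that $G$ **lifts isomorphisms uniquely** if, for each object $A$, every isomorphism $C\to GA$ is the image of exactly one isomorphism with codomain $A$.

**Lemma 1.** *The projection $\pi:\operatorname{Sem}\mathcal T\to[\mathcal T,\mathcal V]$ is fully faithful. Its essential image consists of those $X$ for which $X\tau$ is a nerve. The projection $U$ lifts isomorphisms uniquely.*

*Proof.* The functor $\pi$ is a pullback of the fully faithful functor $N$. An object of $\operatorname{Sem}\mathcal T$ is a pair $(C,X)$ with $X\tau=NC$. The second claim therefore follows by transport along an isomorphism $NC\cong X\tau$. The third follows by transport along $Nf$, for an isomorphism $f:C'\to C$. ∎

### Theories are fixed

**Proposition 2.** *If $\mathcal T$ is a theory, then $e_{\mathcal T}$ is invertible.*

*Proof.* Fix $J$. By Lemma 1 there are an object $FJ\in\operatorname{Sem}\mathcal T$ and an isomorphism $\varphi:\mathcal T(J,-)\cong\pi FJ$. Naturally in $A$, we have
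$$(\operatorname{Sem}\mathcal T)(FJ,A)\cong[\mathcal T,\mathcal V](\mathcal T(J,-),\pi A)\cong(\pi A)J=\mathcal C(J,UA).$$
So $FJ$ represents $U^J$, with universal element $\eta_J=\varphi_J(1_J)$. The composite
$$\mathcal T(J,J')\xrightarrow{\ e_{\mathcal T}\ }(\operatorname{Str}U)(J,J')\xrightarrow{\ \operatorname{ev}\ }\mathcal C(J',UFJ)=(\pi FJ)J'$$
applies the functor $\pi FJ$ and then evaluates at $\varphi_J(1_J)$. By the Yoneda lemma it equals $\varphi_{J'}$. Both $\varphi_{J'}$ and $\operatorname{ev}$ are invertible. Hence the identity-on-objects functor $e_{\mathcal T}$ is invertible on homs, and so is an isomorphism. ∎

### Monadicity

**Lemma 3.** *A functor $P:\mathcal C^M\to\mathcal C^S$ over $\mathcal C$ is determined by its values on the objects $F^MC$. It equals $\theta^*$ for a unique monad morphism $\theta:S\to M$. In particular, $\operatorname{Alg}$ is fully faithful.*

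*Proof.* Since $U^S$ is monic on homs, $P$ is determined by its action on objects. Write $P(C,a)=(C,\bar a)$, and put
$$\theta_C=\overline{\mu_C}\circ S\eta_C.$$
This is $\mathcal V$-natural, because the maps $\overline{\mu_C}$ are the canonical action $SU^S\to U^S$ whiskered by $PF^M$. It depends only on the objects $PF^MC$.

For any algebra $(C,a)$, the map $a$ is a homomorphism $F^MC\to(C,a)$. Applying $P$ gives $a\circ\overline{\mu_C}=\bar a\circ Sa$. Precomposing with $S\eta_C$ gives
$$\bar a=a\circ\theta_C.$$
This proves the first claim.

By its definition, $\theta_C$ is the $S$-homomorphism $F^SC\to PF^MC$ extending $\eta_C$. Therefore
$$\theta_C\circ\eta^S_C=\eta_C,\qquad \theta_C\circ\mu^S_C=\overline{\mu_C}\circ S\theta_C=\mu_C\circ\theta_{MC}\circ S\theta_C.$$
So $\theta$ is a monad morphism and $P=\theta^*$. If also $P=\kappa^*$, then $\theta=\mu\circ\kappa M\circ S\eta=\mu\circ M\eta\circ\kappa=\kappa$. ∎

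**Proposition 4.** *Let $\mathcal T$ be admissible, and let $M$ be the monad induced by an adjunction $F\dashv U$. Then the comparison functor $K:\operatorname{Sem}\mathcal T\to\mathcal C^M$ is an isomorphism over $\mathcal C$.*

*Proof.* We have $U^MK=U$ and $KF=F^M$, and the two adjunctions have the same unit $\eta$. Hence the composite
$$(\operatorname{Str}U^M)(J,J')\xrightarrow{\ \operatorname{Str}K\ }(\operatorname{Str}U)(J,J')\xrightarrow{\ \operatorname{ev}\ }\mathcal C(J',MJ)$$
takes the component at $F^MJ$ and evaluates it at $\eta_J$. It is therefore the map $\operatorname{ev}$ for $U^M$. Both evaluation maps are invertible by (Y), so $\operatorname{Str}K$ is invertible.

By the naturality of (A), precomposition with $K$ is then a bijection
$$\operatorname{Hom}_{\mathcal C}(\mathcal C^M,\operatorname{Sem}\mathcal T)\longrightarrow\operatorname{Hom}_{\mathcal C}(\operatorname{Sem}\mathcal T,\operatorname{Sem}\mathcal T).$$
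So there is a functor $R$ over $\mathcal C$ with $RK=1$. Now
$$KRF^M=KRKF=KF=F^M.$$
Thus $KR$ agrees with the identity on free algebras, and $KR=1$ by Lemma 3. ∎

### The fixed monads are the nervous ones

**Proposition 5.** *A monad $M$ is nervous if and only if the unit $E=E_{U^M}:\mathcal C^M\to\operatorname{Sem}\operatorname{Str}U^M$ is invertible.*

*Proof.* The functor
$$\mathcal J_M^{\rm op}\to[\mathcal C^M,\mathcal V],\qquad J\mapsto\mathcal C^M(kJ,-)$$
is fully faithful by the Yoneda lemma, and its transpose is $N_k$. Since $F^M\dashv U^M$, its restriction to $\mathcal J^{\rm op}$ is isomorphic to $(U^M)^\bullet$. Transport gives an isomorphic, hence fully faithful, functor extending $(U^M)^\bullet$. This identifies $\mathcal J_M^{\rm op}$ with $\operatorname{Str}U^M$ in $\mathsf P$. Under this identification, taking transposes gives
$$N_k\cong\pi E.$$
By Lemma 1, nervousness says precisely that $N_k$ is fully faithful and has the same essential image as the fully faithful functor $\pi$. So $M$ is nervous if and only if $E$ is fully faithful and essentially surjective.

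It remains to show that such an $E$ is bijective on objects. We have $UE=U^M$. The functor $U$ lifts isomorphisms uniquely by Lemma 1. So does $U^M$, where lifting $f$ replaces an algebra structure $a$ by $f^{-1}\circ a\circ Mf$.

If $EA=EB$, then $1_{EA}=Eg$ for an isomorphism $g:A\to B$. This $g$ lies over an identity, so $A=B$. Given an object $X$ of the codomain, choose an isomorphism $h:X\to EA$ and lift $Uh$ to an isomorphism $g:A'\to A$. Both $h$ and $Eg$ lift $Uh$, so $X=EA'$. ∎

## 4. Proof of (1), (2)(a) and (2)(b)

Assume that $\mathcal J$ is amenable. We have shown that
$$\operatorname{Str}(\mathsf{Tract})\subseteq\mathsf{Th}\subseteq\mathsf{Preth}^a,\qquad
\operatorname{Sem}(\mathsf{Preth}^a)\subseteq\mathsf{Monadic}\subseteq\mathsf{Tract}.$$
The four inclusions are, in order, the definition of tractability, amenability, Proposition 4, and (Y).

Hence (A) restricts to an adjunction with either $\mathsf{Tract}$ or $\mathsf{Monadic}$ on one side, and the opposite of either $\mathsf{Preth}^a$ or $\mathsf{Th}$ on the other. Each restriction is idempotent, since $e_{\operatorname{Str}G}$ is invertible for tractable $G$ by Proposition 2.

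The fixed admissible pretheories are exactly the theories. Indeed, theories are fixed by Proposition 2, and a fixed $\mathcal T$ is isomorphic to the theory $\operatorname{Str}\operatorname{Sem}\mathcal T$. In particular, $\operatorname{Sem}$ is fully faithful on theories. This proves (1)(i).

By Lemma 3, $\operatorname{Alg}:\mathsf{Mnd}^{\rm op}\to\mathsf{Monadic}$ is an equivalence. Let $m\mathcal T$ be the monad of Proposition 4. Define $m$ on morphisms in the unique way that makes the isomorphisms $K:\operatorname{Sem}\mathcal T\to\operatorname{Alg}m\mathcal T$ natural. Transporting the idempotent adjunction along $\operatorname{Alg}$ gives an idempotent adjunction
$$\mathsf{Mnd}(m\mathcal T,M)\cong\operatorname{Hom}_{\mathcal C}(\operatorname{Alg}M,\operatorname{Sem}\mathcal T)\cong\mathsf{Preth}^a(\mathcal T,tM).$$
Its fixed pretheories are still the theories. Its fixed monads are those for which $E_{U^M}$ is invertible, and these are the nervous monads by Proposition 5. This proves (1)(ii).

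The isomorphisms in (1)(iii) are given by $K$, by the image under $\operatorname{Sem}$ of the unit $\mathcal T\to tm\mathcal T$, and by $E_{U^M}$. The second is invertible by idempotence.

If $\mathcal J$ is strongly amenable, then $\mathsf{Preth}^a=\mathsf{Preth}$. This gives (2)(a) and (2)(b). ∎

## 5. Proof of (2)(c) and (2)(d)

Assume the hypotheses of (2). Wolff's theorem [W, Corollary 2.14] states that, for a cocomplete symmetric monoidal closed category $\mathcal V$, the category $\mathcal V\text{-}\mathsf{Cat}$ of small $\mathcal V$-categories is cocomplete. The object-set functor preserves these colimits, because it has a right adjoint, obtained by making every hom terminal.

Call a $\mathcal V$-functor $G:\mathcal A\to\mathcal C$ **finite** if $\mathcal A$ has finitely many objects. The homs of $\operatorname{Str}G$ are then finite limits in $\mathcal V$, so $\operatorname{Str}G$ is a pretheory, whether or not $G$ is tractable. Thus (A) reads
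$$\operatorname{Hom}_{\mathcal C}(G,\operatorname{Sem}\mathcal T)\cong\mathsf{Preth}(\mathcal T,\operatorname{Str}G)\qquad(G\text{ finite}).\tag{F}$$

A functor out of a $\mathcal V$-category is the same as a compatible family of functors out of its full subcategories with finitely many objects. So every representable functor $\operatorname{Hom}_{\mathcal C}(H,-)$ on $\mathcal V\text{-}\mathsf{CAT}/\mathcal C$ is a limit of functors $\operatorname{Hom}_{\mathcal C}(G,-)$ with $G$ finite. Consequently, *limits and isomorphisms in $\mathcal V\text{-}\mathsf{CAT}/\mathcal C$ can be tested against finite $G$*.

**(c)** Take a small diagram of pretheories and form its colimit $\mathcal J^{\rm op}\to\mathcal T$ in $\mathcal J^{\rm op}/\mathcal V\text{-}\mathsf{Cat}$. This functor is bijective on objects, since the object-set functor preserves colimits. After renaming objects, it is a pretheory and is the colimit in $\mathsf{Preth}$. The right side of (F) takes this colimit to a limit for every finite $G$. Hence $\operatorname{Sem}$ takes it to a limit.

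If the diagram consists of theories, its colimit in $\mathsf{Th}$ is obtained by composing with the reflection $e_{\mathcal T}:\mathcal T\to\operatorname{Str}\operatorname{Sem}\mathcal T$. By idempotence, $\operatorname{Sem}e_{\mathcal T}$ is invertible, so this colimit is also algebraic. The claim for $\mathsf{Mnd}_{\mathcal J}$ follows from (1)(ii) and (1)(iii).

**(d)** Let $\mathcal I\subseteq\mathcal J$ be a subcategory of arities, and let $\mathcal T$ be an $\mathcal I$-pretheory. We use subscripts to indicate the arities. Let $\mathcal T^+$ be the pushout of
$$\mathcal T\longleftarrow\mathcal I^{\rm op}\longrightarrow\mathcal J^{\rm op}$$
in $\mathcal V\text{-}\mathsf{Cat}$. As before, $\mathcal T^+$ may be taken to be a $\mathcal J$-pretheory. Restriction along $\mathcal T\to\mathcal T^+$ gives a functor
$$\rho:\operatorname{Sem}_{\mathcal J}\mathcal T^+\to\operatorname{Sem}_{\mathcal I}\mathcal T$$
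over $\mathcal C$. Its domain and codomain are $\mathcal V$-categories, because $\mathcal J$ is small and $\mathcal V$ is complete.

For finite $G$, the category $\operatorname{Str}_{\mathcal I}G$ is the full subcategory of $\operatorname{Str}_{\mathcal J}G$ on the objects of $\mathcal I$. The pushout property therefore says that restriction is a bijection
$$\mathsf{Preth}_{\mathcal J}(\mathcal T^+,\operatorname{Str}_{\mathcal J}G)\longrightarrow\mathsf{Preth}_{\mathcal I}(\mathcal T,\operatorname{Str}_{\mathcal I}G).$$
Under (F), this map is $\operatorname{Hom}_{\mathcal C}(G,\rho)$. Hence $\rho$ is an isomorphism. Since $\mathcal T^+$ is admissible, so is $\mathcal T$. This completes the proof of the Theorem. ∎
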